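\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The degree threshold for antidirected trees in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontogeorgiou, Santos and Stein gave conditions on the minimum semidegree and on the maximum out- and in-degree of a dense digraph that force every balanced antidirected tree with $k$ arcs and polylogarithmic maximum degree. They left open whether, as in graphs, minimum semidegree about $k/2$ and maximum degrees about $2k$ are enough.

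We determine the asymptotically optimal trade-off between the two conditions for every minimum semidegree $dk$ with $1/2<d<1$. It is a piecewise linear function of $d$ with infinitely many jumps. In particular, with maximum degrees $2k$ the semidegree threshold is $8k/15$, so the question has a negative answer. Maximum degrees just above $4k/3$ suffice as soon as the minimum semidegree is above $6k/11$.

Our theorem holds in digraphs of any order and for trees of maximum degree up to $k^{1/10}$. The tree need not be balanced: it may have up to $dk$ sources and up to $dk$ sinks, and this is best possible too.
\end{abstract}

\maketitle

\section{Introduction}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(1/2+o(1))n$ forces every spanning tree of bounded degree in an $n$-vertex graph. If the tree has $k$ edges and the order of the host is unrelated to $k$, no minimum degree below $k$ is sufficient, since the host may be a union of small cliques. It was proposed in~\cite{HRSW} that one vertex of large degree makes up for this.

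\begin{conjecture}[Havet, Reed, Stein and Wood~\cite{HRSW}]\label{conj}
If a graph has minimum degree at least $\lfloor 2k/3\rfloor$ and a vertex of degree at least $k$, then it contains all trees with $k$ edges.
\end{conjecture}

A larger maximum degree allows for a smaller minimum degree.

\begin{theorem}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS1}]\label{thm:bps}
Let $\gamma>0$, let $n$ be large and let $k\ge\gamma n$. An $n$-vertex graph with minimum degree at least $(1+\gamma)k/2$ and maximum degree at least $2(1+\gamma)k$ contains all trees with $k$ edges and maximum degree at most $k^{1/67}$.
\end{theorem}

Intermediate pairs of bounds are treated in~\cite{BPS2}. For large trees of constant maximum degree, Pokrovskiy, Versteegen and Williams~\cite{PVW} removed the hypothesis $k\ge\gamma n$ from these results and proved Conjecture~\ref{conj}.

For a digraph $D$, the \emph{minimum semidegree} $\delta^0(D)$ is the least of all out- and in-degrees, and $\Delta(D)$ is the smaller of the maximum out-degree and the maximum in-degree. For an oriented tree $T$, we write $\Delta(T)$ for the maximum degree of the underlying tree. The tree is \emph{antidirected} if every vertex is a source or a sink, and \emph{balanced} if the two kinds are equally numerous. Kathapurkar and Montgomery~\cite{KM} proved the digraph version of the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem. For smaller trees the following is known; it builds on work of Stein and Z\'arate-Guer\'en~\cite{SZ} on oriented graphs.

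\begin{theorem}[Kontogeorgiou, Santos and Stein~\cite{KoSaSt}]\label{thm:old}
Let $\gamma>0$, $c\in\mathbb R$ and an integer $\ell\ge2$ be given, let $n$ be large and let $k\ge\gamma n$. If an $n$-vertex digraph $D$ satisfies
\[
\delta^0(D)\ge\Big(\frac{\ell}{2\ell-1}+\gamma\Big)k\quad\text{and}\quad\Delta(D)\ge(1+\gamma)(\ell-1)k,
\]
then $D$ contains all balanced antidirected trees $T$ with $k$ arcs and $\Delta(T)\le(\log n)^c$.
\end{theorem}

For $\ell=3$ the two bounds are about $3k/5$ and $2k$. It was left open in~\cite{KoSaSt} whether $3k/5$ can be lowered to $k/2$, as Theorem~\ref{thm:bps} suggests. The antidirected Erd\H os--S\'os theorem, which has been proved since (see~\cite{RS,SSW}), needs average out-degree above $k-1$ and does not apply here.

We find the optimal bound on $\Delta(D)$ over the whole range of $\delta^0(D)$. For $1/2<d<1$, put
\[
f(d):=\begin{cases}
1&\text{if }\frac23\le d<1,\\[2pt]
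\frac43&\text{if }\frac6{11}\le d<\frac23,\\[2pt]
\ell(2-3d)+d&\text{if }\frac{2\ell+2}{4\ell+3}\le d<\frac{2\ell}{4\ell-1}\text{ for an integer }\ell\ge3.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $d\in(1/2,1)$ and $\gamma>0$ there is $k_0$ such that for all $k\ge k_0$, every digraph $D$ with
\[
\delta^0(D)\ge(d+\gamma)k\quad\text{and}\quad\Delta(D)\ge(f(d)+\gamma)k
\]
contains every antidirected tree $T$ with $k$ arcs, at most $dk$ sources, at most $dk$ sinks, and $\Delta(T)\le k^{1/10}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For all $d\in(1/2,1)$ and $\gamma>0$ there is $c$ such that each of the following holds for infinitely many $k$, with a digraph $D$ on at most $ck$ vertices and an antidirected tree $T$ with $k$ arcs and $\Delta(T)\le c$.
\begin{enumerate}[(a)]
\item We have $\delta^0(D)\ge dk$ and $\Delta(D)\ge(f(d)-\gamma)k$, the tree $T$ is balanced, and $T\not\subseteq D$.
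\item We have $\delta^0(D)\ge dk$ and $\Delta(D)\ge k/\gamma$, the tree $T$ has at most $(d+\gamma)k$ sources and at most $k/2$ sinks, and $T\not\subseteq D$.
\end{enumerate}
\end{theorem}

As $f$ is continuous from the right, part~(a) shows that $f(d)$ cannot be lowered at any $d$, even in the setting of Theorem~\ref{thm:old}. Part~(b) shows that the bound on the numbers of sources and sinks cannot be relaxed either.

Theorem~\ref{thm:main} implies Theorem~\ref{thm:old}. It replaces the factor $\ell-1$ by $4/3$ for $3\le\ell\le6$, and by at most $\ell/4+1$ for all $\ell$. The first three jumps of $f$ give the following.

\begin{corollary}\label{cor:three}
Let $\gamma>0$ and let $k$ be large. A digraph $D$ contains all balanced antidirected trees $T$ with $k$ arcs and $\Delta(T)\le k^{1/10}$ if
\begin{enumerate}[(a)]
\item $\delta^0(D)\ge(1+\gamma)8k/15$ and $\Delta(D)\ge(1+\gamma)26k/15$; or
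\item $\delta^0(D)\ge(1+\gamma)6k/11$ and $\Delta(D)\ge(1+\gamma)4k/3$; or
\item $\delta^0(D)\ge(1+\gamma)2k/3$ and $\Delta(D)\ge(1+\gamma)k$.
\end{enumerate}
\end{corollary}

We have $f(d)>32/15$ for all $d<8/15$. So if $\Delta(D)$ is about $2k$, then the semidegree threshold is $(8/15+o(1))k$, which settles the question from~\cite{KoSaSt}. Part~(b) does not conflict with the examples in~\cite{BPS1,BPS2} that require maximum degree close to $2k$, because the trees in those examples are unbalanced.

Finally, $f(d)=1/(16d-8)+O(1)$, and this describes the threshold for semidegree close to $k/2$.

\begin{corollary}
There is an absolute constant $c$ such that for all $0<\eps<1$ and all large $k$, the conditions $\delta^0(D)\ge(1+\eps)k/2$ and $\Delta(D)\ge(\frac1{8\eps}+c)k$ force all balanced antidirected trees $T$ with $k$ arcs and $\Delta(T)\le k^{1/10}$. This is false with $-c$ in place of $c$.
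\end{corollary}

We do not claim that the exponent $1/10$ is optimal. Some bound on $\Delta(T)$ is necessary (see Remark~\ref{rem:degree}), and we leave open whether $\Delta(T)=o(k)$ suffices.

\section{Overview of the proof and organisation of the paper}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
Suppose first that $D$ has $O(k)$ vertices. As in~\cite{KoSaSt}, we regularise $D$, map a cut vertex of $T$ to a vertex $u$ of large degree, and distribute the branches among the anticonnected components that $u$ sees. The sources placed in one component may compete for space with the sinks placed in another. We show by linear programming duality that these pairwise conflicts are the only obstruction. The problem then becomes one about a matrix of capacities, and solving it gives $f$.

Now let $D$ have arbitrary order. If the first few neighbourhoods of $u$ essentially lie in a set of $O(k)$ vertices, we find a subgraph there to which the dense argument applies. Otherwise we embed $T$ in rounds. For each branch that is waiting, we keep a bounded set of candidates for its root, chosen so that their joint neighbourhood is too large ever to be blocked. We prove that outside a set of $O(k)$ vertices one can always reach, in a few steps, either new candidate sets or an unused subgraph of minimum degree above $dk$. In such a subgraph a branch can be finished greedily.

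Our embedding into regular pairs follows the standard pattern of~\cite{BPS1,SZ}. A reduction to a subgraph on $O(k)$ vertices is also the strategy of~\cite{PVW}, where it rests on Pokrovskiy's hyperstability theorem~\cite{Pok}; we do not use that theorem. The look-ahead sets in Section~\ref{sec:sparse} are a version of the shadows in~\cite{LKS}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains notation, two lemmas on trees, and the diregularity lemma. Section~\ref{sec:comp} solves the capacity problem. Sections~\ref{sec:dense} and~\ref{sec:sparse} deal with the dense and the sparse parts of the host. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Digraphs are finite and have no loops or repeated arcs, but may have cycles of length two. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$.

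The \emph{bipartite graph} $G$ of a digraph $D$ has a \emph{positive} vertex $v^+$ and a \emph{negative} vertex $v^-$ for each $v\in V(D)$, and an edge $v^+w^-$ for each arc $(v,w)$. Its nontrivial components correspond to the anticonnected components of~\cite{KoSaSt}. Let $\pi(v^+):=\pi(v^-):=v$. Neighbourhoods $N(\cdot)$ are taken in $G$, and $N(P):=\bigcup_{p\in P}N(p)$.

We view an \emph{embedding} of an antidirected forest in $D$ as a homomorphism $\varphi$ to $G$ that sends sources to positive vertices and sinks to negative vertices, and for which $\pi\circ\varphi$ is injective. Since $\pi$ is injective on each side of $G$, a used vertex of $D$ blocks at most one vertex in any neighbourhood.

As $\gamma$ is arbitrary, it suffices to prove Theorem~\ref{thm:main} for trees with $k$ \emph{vertices}. Until the end of Section~\ref{sec:main} we fix $d\in(1/2,1)$, $\gamma\in(0,1)$ and constants with
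\[
1/k\ll1/M\ll\eps\ll\rho\ll1/K\ll\eta\ll\gamma,\,1/f(d).
\]
We also fix a digraph $D$ as in Theorem~\ref{thm:main} and its bipartite graph $G$, so that $\delta(G)\ge(d+\gamma)k$. Finally, $T$ is an antidirected tree with $k$ vertices, at most $dk$ sources, at most $dk$ sinks, and $\Delta(T)\le k^{0.1}$.

\subsection{Trees}
The \emph{size} of a subforest $F$ of $T$ is $\|F\|:=|V(F)|/k$. We write $a(F)$ and $b(F)$ for the numbers of sources and sinks of $T$ in $F$, divided by $k$. A \emph{split} at $x\in V(T)$ is a partition of $T-x$ into forests, possibly empty, each of which is a union of components of $T-x$.

\begin{lemma}\label{lem:split}
For every $h\in[1/2,2/3]$, one of the following holds.
\begin{enumerate}[(A)]
\item There are vertices $z,x$, both sources or both sinks and possibly equal, with a split $(F_1,F_2)$ at $z$ and a split $(J_1,J_2,J_3)$ at $x$ such that
\[
\|F_1\|,\|F_2\|\le h,\qquad\|J_1\|,\|J_2\|\le h/2,\qquad\|J_3\|\le1-h/2.
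\]
\item There is a vertex $z$ with a split $(F_1,F_2,F_3)$ into forests of size at most $1-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a centroid of $T$, so all components of $T-y$ have size at most $1/2$. Suppose that one of them has size at least $1-h$. The arc joining it to $y$ separates $T$ into two trees of size at most $h$, so either end of this arc has a split into two forests of size at most $h$. Root $T$ anywhere, and let $x$ be a deepest vertex whose subtree has size more than $h/2$. Among the subtrees of the children of $x$, let $J_1$ be a maximal union of size at most $h/2$, and let $J_2$ be one further subtree, or empty if none is left. The rest $J_3$ of $T-x$ has size at most $1-h/2$. Taking for $z$ the end of the arc that is of the same kind as $x$, we get~(A).

Otherwise, take a split $(F_1,\dots,F_r)$ at $y$ into as few forests of size at most $1-h$ as possible, listed by nondecreasing size. If $r\le3$, we have~(B). Let $r\ge4$ and $F^*:=F_3\cup\dots\cup F_r$. By minimality $\|F_1\cup F_2\|>1-h$. Hence $\|F^*\|<h\le1-h/2$ and $\|F_1\|\le\|F_2\|\le\|F^*\|/2<h/2$. The splits $(F_1\cup F_2,F^*)$ and $(F_1,F_2,F^*)$ give~(A) with $z=x=y$.
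\end{proof}

If $d<2/3$, we fix an outcome of Lemma~\ref{lem:split} with $h=d$. If $d\ge2/3$, we apply it with $h=1/2$, and in case~(B) we merge the two smallest forests; this gives a split at $z$ into two forests of size at most $2/3$. In either case,
\begin{equation}\label{eq:z}
\text{every component of $T-z$ has at most $dk$ vertices.}
\end{equation}
Reversing all arcs of $D$ and $T$ if necessary, we assume that $z$ is a source. We fix a vertex $u\in V(D)$ of out-degree at least $(f(d)+\gamma)k$.

\begin{lemma}\label{lem:pieces}
Let $F$ be a rooted subforest of $T$ with at most $k^{0.1}$ components. One can mark at most $2k^{0.15}$ vertices, including the roots, so that deleting the arcs between marked vertices and their parents leaves trees with at most $2k^{0.95}$ vertices each.
\end{lemma}

\begin{proof}
As long as possible, mark a deepest vertex whose remaining subtree has at least $k^{0.85}$ vertices, and remove that subtree. It has at most $1+k^{0.95}$ vertices. At the end, mark the roots.
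\end{proof}

We call these trees \emph{pieces}. A vertex is \emph{shallow} if it is marked or lies at most eight levels below a marked vertex. There are at most $2k^{0.15}\cdot9k^{0.8}=18k^{0.95}$ shallow vertices.

\subsection{The diregularity lemma}
A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. If the density is at least $\rho$, then for each such $B'$, all but at most $\eps|A|$ vertices of $A$ have at least $(\rho-\eps)|B'|$ neighbours in $B'$. In a digraph, the regularity and density of $(A,B)$ are those of $(A^+,B^-)$. We use the lemma of Alon and Shapira in its degree form, as in~\cite{KoSaSt}.

\begin{lemma}[Diregularity lemma~\cite{AS}]\label{lem:reg}
For every $\eps'\in(0,1)$ there are $M_0,n_0$ with the following property. For every $\rho'\in[0,1]$, every digraph on $n\ge n_0$ vertices has a vertex partition $V_0,\dots,V_r$ with $r\le M_0$ and a spanning subdigraph $D'$ such that:
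\begin{enumerate}[(a)]
\item $|V_0|\le\eps'n$, and $V_1,\dots,V_r$ have equal sizes and are independent in $D'$;
\item every out- and in-degree drops by at most $(\rho'+\eps')n$ in $D'$;
\item for distinct $i,j\ge1$, the pair $(V_i,V_j)$ is $\eps'$-regular in $D'$ with density $0$ or at least $\rho'$.
\end{enumerate}
\end{lemma}

Suppose we are given at most seven subsets $W_t$ of $V(G)$, each with at most $Kk$ vertices and one with at least $k/2$. Let $X:=\pi(\bigcup_tW_t)$. Divide $X$ into at most $4^7$ classes according to which of the $W_t$ contain $v^+$ and which contain $v^-$. Apply Lemma~\ref{lem:reg} to $D[X]$ with $\eps'=\eps^3$ and $\rho'=2\rho$. In each $V_i$ with $i\ge1$, take as many disjoint sets of $s:=\lfloor\eps|V_1|\rfloor$ vertices as possible, each inside one class. We call them \emph{clusters}. They miss at most $4^7s$ vertices of $V_i$.

The \emph{reduced graph $R$ of the sets $W_t$} has vertices $A^+$ and $A^-$ for each cluster $A$, regarded as subsets of $V(G)$. We join $A^+$ to $B^-$ if $A\subseteq V_i$ and $B\subseteq V_j$ for a pair $(V_i,V_j)$ of positive density in $D'$. By the choice of constants we have the following.
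\begin{enumerate}[label=(R\arabic*)]
\item There are at most $M$ clusters, $s\ge k/M$, and the clusters miss at most $\eta k$ vertices of $X$.
\item For each $t$, every vertex of $R$ is contained in $W_t$ or disjoint from it.
\item Every edge of $R$ is an $\eps$-regular pair of density at least $\rho$ in a subgraph of $G$.
\item If $v\in A\in V(R)$, then all but at most $\eta k$ neighbours of $v$ in $\bigcup_tW_t$ lie in $R$-neighbours of $A$.
\end{enumerate}
We give each cluster \emph{mass} $(1-\eta)s/k$, and write $\|\mathcal X\|$ for the total mass of a set $\mathcal X$ of clusters. For $\mathcal X\subseteq V(R)$, we put $\|\mathcal X\|:=\|\pi(\mathcal X)\|$. The \emph{degree} of a vertex in $R$, or in a subgraph of $R$, always means the mass of its neighbourhood.

\section{Packing Forests into Anticonnected Components}\label{sec:comp}

Let $R$ be a reduced graph. For an edge $e$ of $R$, let $e^+$ and $e^-$ be its positive and negative ends. Given pairs $(a_i,b_i)$ of nonnegative reals and nonempty sets $E_i\subseteq E(R)$, we say that the pairs \emph{pack} into the sets $E_i$ if there are random edges $e_i\in E_i$ such that every cluster $A$ satisfies
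\[
\sum_i\big(a_i\,\mathbb P(e_i^+=A^+)+b_i\,\mathbb P(e_i^-=A^-)\big)\le\|\{A\}\|.
\]
A \emph{weighting} is a nonnegative function $w$ on the clusters. We extend it to $V(R)$ through $\pi$, and put $\int w:=\sum_Aw(A)\|\{A\}\|$. The possible vectors of left-hand sides above form a convex polytope. By the separating hyperplane theorem, the pairs pack provided that for every weighting $w$ there are edges $e_i\in E_i$ with
\begin{equation}\label{eq:dual}
\sum_i\big(a_iw(e_i^+)+b_iw(e_i^-)\big)\le\int w.
\end{equation}

\begin{lemma}\label{lem:one}
Let $\mathcal X\subseteq V(R)$ be a nonempty set of vertices of degree at least $d$. If $a,b\le d$ and $a+b\le\|\mathcal X\|$, then for every weighting $w$ some edge $e$ meeting $\mathcal X$ satisfies $aw(e^+)+bw(e^-)\le\int w$. The same holds in any subgraph of $R$.
\end{lemma}

\begin{proof}
Let $A$ be a lightest vertex of $\mathcal X$; by symmetry assume that it is positive. Let $B$ be a lightest neighbour of $A$, and let $h:=\max\{0,w(B)-w(A)\}$. Pointwise,
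\[
w\ge w(A)\mathbf 1_{\pi(\mathcal X)}+h\mathbf 1_{\pi(N_R(A))}.
\]
Hence $\int w\ge(a+b)w(A)+bh\ge aw(A)+bw(B)$.
\end{proof}

For a component $C$ of a subgraph of $R$, let $\Out(C)$ and $\In(C)$ be the sets of clusters $A$ with $A^+\in V(C)$ and $A^-\in V(C)$, respectively. The sets $\Out(C)$ are pairwise disjoint, and so are the sets $\In(C)$, but $\Out(C)$ may meet $\In(C')$.

\begin{lemma}\label{lem:hall}
Let $C_1,\dots,C_m$ be distinct components of a subgraph of $R$ of minimum degree at least $d$. Suppose that $\sum a_i\le d$, $\sum b_i\le d$, $\sum(a_i+b_i)\le1$, and
\[
a_i+b_j\le\|\Out(C_i)\cup\In(C_j)\|\qquad\text{for all }i,j.
\]
Then the pairs $(a_i,b_i)$ pack into the sets $E(C_i)$.
\end{lemma}

\begin{proof}
We verify~\eqref{eq:dual}. Let $t\ge0$ be least such that the clusters of weight more than $t$ have mass less than $1$. If $t>0$, then those of weight at least $t$ have mass at least $1$. So replacing $w$ by $\max\{w-t,0\}$ lowers the right-hand side of~\eqref{eq:dual} by at least $t$ and the left-hand side by at most $t$. We may therefore assume that the support $\Omega$ of $w$ has mass less than $1$.

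As $2d>1$, there are indices $i,j$ such that $\|\Omega\cap\Out(C_h)\|<d$ for all $h\ne i$ and $\|\Omega\cap\In(C_h)\|<d$ for all $h\ne j$. So for $h\ne i$ every negative vertex of $C_h$ has a neighbour of weight zero, and for $h\ne j$ every positive vertex does. In particular, for $h\notin\{i,j\}$ we can choose $e_h$ with both ends of weight zero. If $i=j$, we finish by Lemma~\ref{lem:one} with $\mathcal X=V(C_i)$.

If $i\ne j$, let $\alpha$ and $\beta$ be the least weights in $\Out(C_i)$ and $\In(C_j)$. We can choose $e_i$ and $e_j$ so that the left-hand side of~\eqref{eq:dual} equals $a_i\alpha+b_j\beta$. By symmetry assume $\alpha\le\beta$. Then
\[
\int w\ge\alpha\|\Out(C_i)\cup\In(C_j)\|+(\beta-\alpha)\|\In(C_j)\|\ge\alpha(a_i+b_j)+(\beta-\alpha)b_j=a_i\alpha+b_j\beta.\qedhere
\]
\end{proof}

The next lemma is the source of the function $f$.

\begin{lemma}\label{lem:fit}
Let $O_1,\dots,O_m$ be pairwise disjoint sets of clusters, and let $I_1,\dots,I_m$ be pairwise disjoint sets of clusters, all of mass at least $d$. Suppose that $\Sigma:=\sum_j\|I_j\|\ge f(d)$, and put $c_{ij}:=\|O_i\cup I_j\|$. Then there are a split $(F_p)$ at a source of $T$ and distinct indices $i_p$ such that
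\begin{equation}\label{eq:fit}
a(F_p)+b(F_q)\le c_{i_pi_q}\qquad\text{for all }p,q.
\end{equation}
\end{lemma}

\begin{proof}
We say that a split \emph{fits} if it satisfies~\eqref{eq:fit} for some distinct indices. All entries $c_{ij}$ are at least $d$. We have $c_{ij}=\|I_j\|+\|O_i\setminus I_j\|$, and each cluster lies in at most one $I_j$. From this and the analogous statement for columns,
\begin{gather}
\text{any two entries in one row, or in one column, sum to at least $3d$;}\label{eq:two}\\
\text{every row sums to at least $\Sigma+(m-1)d$.}\label{eq:row}
\end{gather}
If some $c_{ii}\ge1$, then the split at $z$ into one forest fits. So assume $c_{ii}<1$ for all $i$. As $\Sigma\ge1$, this gives $m\ge2$.

For a split $(F_p)$ we write $a_p:=a(F_p)$ and $b_p:=b(F_p)$, and call the numbers $a_p+b_q$ with $p\ne q$ its \emph{cross terms}. They are at most $1$, and as $a(T),b(T)\le d$,
\begin{equation}\label{eq:cross}
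\text{a cross term involving $F_p$ is at most $d+\|F_p\|$.}
\end{equation}

\textit{Case 1: $d\ge2/3$.} By~\eqref{eq:two}, all off-diagonal entries exceed $3d-1\ge1$. So the split at $z$ into two forests of size at most $2/3$ fits.

\smallskip
\textit{Case 2: $d<2/3$ and $m\ge3$.} Let $\lambda$ be the least diagonal entry and $\mu$ the largest off-diagonal entry. By~\eqref{eq:two}, $\mu\ge3d/2$.

\begin{claim}
If the forests of a split $(F_1,F_2,F_3)$ have size at most $\lambda$ and its cross terms are at most $\mu$, then it fits, possibly after merging two forests.
\end{claim}

To prove this, let $a_1+b_2$ be the largest cross term, let $c_{ij}=\mu$ with $i\ne j$, and let $l$ be a third index. Assign $i,j,l$ to $F_1,F_2,F_3$. If~\eqref{eq:fit} fails, then it fails for a cross term $a_p+b_q$ with $(p,q)\ne(1,2)$. Both this term and $a_1+b_2$ then exceed $d>1/2$. Since the total size is at most $1$, we have $(p,q)=(1,3)$ or $(p,q)=(3,2)$. These cases are symmetric under exchanging sources with sinks and rows with columns, so let $a_1+b_3>c_{il}$. By~\eqref{eq:two},
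\[
c_{ii},\,c_{ij}>3d-a_1-b_3\ge1-b_3.
\]
Now assign $i$ to $F_1\cup F_3$ and $j$ to $F_2$. We have $b_3\le b_2$ by maximality, so $\|F_1\cup F_3\|\le1-b_3<c_{ii}$. Also $\|F_2\|\le c_{jj}$. The cross terms satisfy $a_1+a_3+b_2\le1-b_3<c_{ij}$ and $a_2+b_1+b_3\le1-a_1-b_2<c_{ji}$. This proves the claim.

Next, we have $\Sigma\ge m(2-3d)+d$. If $d\ge2m/(4m-1)$, this follows from $\Sigma\ge md$. Otherwise $f(d)=\ell(2-3d)+d$ with $\ell\ge m$, and it follows from $\Sigma\ge f(d)$. So by~\eqref{eq:row} every row sum is at least $m(2-2d)$. It is also at least $(2m-1)d$, and hence at least the mean $m-d/2$ of these two numbers. Consequently,
\begin{equation}\label{eq:lambda}
\mu\le1\ \Longrightarrow\ \lambda\ge1-d/2,\qquad\qquad\mu\le2-2d\ \Longrightarrow\ \lambda\ge2-2d.
\end{equation}

Suppose that (A) of Lemma~\ref{lem:split} holds. If $\mu\ge1$, the claim applies to $(F_1,F_2,\emptyset)$. If $\mu<1$, it applies to $(J_1,J_2,J_3)$, by~\eqref{eq:lambda} and because the cross terms are at most $3d/2$ by~\eqref{eq:cross}.

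Suppose that (B) holds. The claim applies to $(F_1,F_2,F_3)$ unless some cross term, say $a_1+b_2$, exceeds $\mu$. In that case $\mu<2-2d$, so $\lambda\ge2-2d\ge\|F_1\cup F_2\|$. Moreover $\|F_3\|<1-\mu$. The cross terms of $(F_1\cup F_2,F_3,\emptyset)$ are thus at most $d+1-\mu$, which is at most $\mu$ since $2\mu\ge3d>1+d$. So the claim applies to this split.

\smallskip
\textit{Case 3: $d<2/3$ and $m=2$.} We may assume $\nu:=c_{12}\le c_{21}$. First let $\nu\ge1$. Since $\Sigma\ge4/3$, one diagonal entry is at least $2/3$. In case~(A) the split $(F_1,F_2)$ fits, and in case~(B) the split fits after we merge its two smallest forests.

Now let $\nu<1$. By~\eqref{eq:row}, $2>c_{11}+\nu\ge f(d)+d$. For $d<6/11$ we would have $f(d)+d\ge6-7d>2$. Therefore
\[
d\ge6/11,\qquad c_{11}+\nu\ge4/3+d,\qquad c_{11},\,\nu>d+1/3.
\]
A split $(F,F')$ fits if $\|F\|\le c_{11}$, $\|F'\|\le d$, and both cross terms are at most $\nu$. By~\eqref{eq:cross}, the last two conditions hold whenever $\|F'\|\le1/3$.

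In case~(A), let $\|J_1\|\ge\|J_2\|$. Then $(J_2\cup J_3,J_1)$ fits, because $\|J_1\|\le1/3$ and
\[
\|J_2\cup J_3\|\le(1+\|J_3\|)/2\le1-d/4\le d+1/3.
\]

In case~(B), let $F_3$ be the smallest forest, so $\|F_3\|\le1/3$. The split $(F_1\cup F_2,F_3)$ fits unless $c_{11}<2-2d$. Assume the latter. As $d\ge6/11>13/24$, we get $\nu>3d-2/3>3/2-d$. For $p\in\{1,2\}$, consider the split $(F,F')$ with $F'=F_p$. It has $\|F\|\le1-d+1/3<c_{11}$, and its two cross terms are at most $a_p+b(T)$ and $a(T)+b_p$. If neither split fits, then one of these numbers for $p=1$ and one for $p=2$ sum to more than $2\nu>3-2d$. But such a sum is at most $1+\|F_1\|+\|F_2\|\le3-2d$ if the numbers are of different forms, and at most $1+d<3-2d$ if they are of the same form. So one of the two splits fits.
\end{proof}

\section{Embedding Trees in Dense Parts of the Host}\label{sec:dense}

We first turn a packing into an embedding.

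\begin{lemma}\label{lem:embed}
Let $R$ be a reduced graph, and let $F_1,\dots,F_m$ be vertex-disjoint rooted subforests of $T$ with at most $k^{0.1}$ components in total. For each $i$, let $A_i\in V(R)$, where the roots of $F_i$ are sources if $A_i$ is positive and sinks if $A_i$ is negative. Let $E_i$ be a set of edges, each with an end within distance $3$ of $A_i$. If the pairs $(a(F_i),b(F_i))$ pack into the sets $E_i$, then the disjoint union of the $F_i$ embeds in the clusters, with the roots of $F_i$ in $A_i$.
\end{lemma}

\begin{proof}
\textit{Step 1. (Assigning the pieces.)} Apply Lemma~\ref{lem:pieces} to the union. Independently assign to each piece of $F_i$ an edge $e\in E_i$, distributed as in the packing. Charge the sources of the piece to the cluster $\pi(e^+)$ and its sinks to $\pi(e^-)$. The charge of a cluster has mean at most $(1-\eta)s$ and variance at most $2k^{1.95}$. By Chebyshev's inequality and (R1), there is an outcome in which all charges are at most $(1-3\eta/4)s$.

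\textit{Step 2. (Mapping to $R$.)} Fix a breadth-first search tree from $A_i$ in $R$. We define $\psi(y),\psi'(y)\in V(R)$ for $y\in V(F_i)$, parents first. For a root let $\psi(y):=A_i$, and for a child $y'$ of $y$ let $\psi(y'):=\psi'(y)$. Let $e$ be the edge assigned to the piece of $y$. If $\psi(y)$ is an end of $e$, let $\psi'(y)$ be the other end. Otherwise let $\psi'(y)$ be the next vertex on the path in the search tree from $\psi(y)$ to the end of $e$ that is closer to $A_i$.

All these values lie within distance $4$ of $A_i$, so the paths have length at most $7$. Hence $\psi$ is a homomorphism that sends every vertex that is not shallow to the cluster it was charged to. Each cluster therefore receives at most $(1-\eta/2)s$ vertices.

\textit{Step 3. (Embedding.)} Divide each cluster into a slice of $\lfloor\eta s/4\rfloor$ vertices for the marked vertices, and a second slice for the others. Each slice will always have at least $\eta s/5$ unused vertices. We embed one piece after another, parents first. We send $y$ to an unused vertex in the appropriate slice of $\psi(y)$ that has at least $\rho\eta s/10$ unused neighbours in each slice of $\psi'(y)$. By (R3), this requirement excludes at most $2\eps s$ vertices, so roots can be embedded.

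If $y$ is not a root, then at most $2k^{0.95}$ vertices of its slice have been used since its parent was embedded. Indeed, either $y$ is marked, and only marked vertices use that slice, or $y$ and its parent lie in the same piece. As $\rho\eta s/10>2k^{0.95}+2\eps s$, the image of the parent has a suitable neighbour for $y$.
\end{proof}

\emph{From here until the end of Section~\ref{sec:main}, we assume that $D$ does not contain $T$.}

\begin{corollary}\label{cor:ball}
Let $R$ be a reduced graph. If $\mathcal X$ is a set of vertices of degree at least $d$ on one side of $R$, all within distance $3$ of one vertex of $R$, then $|\bigcup\mathcal X|\le(1+2\eta)k$.
\end{corollary}

\begin{proof}
Otherwise $\|\mathcal X\|\ge1$. By Lemma~\ref{lem:one}, $(a(T),b(T))$ packs into the edges meeting $\mathcal X$. Root $T$ at a vertex of the appropriate kind, and embed it by Lemma~\ref{lem:embed}.
\end{proof}

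The next lemma is the dense case of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:dense}
No subgraph $H$ of $G$ with at most $Kk$ vertices and $\delta(H)\ge(d+\gamma/2)k$ contains at least $(f(d)+\gamma/2)k$ vertices of $N(u^+)$.
\end{lemma}

\begin{proof}
Suppose that $H$ does. Let $R$ be the reduced graph of $W_0:=V(H)\setminus\{u^+,u^-\}$ and $W_1:=W_0\cap N(u^+)$. No cluster contains $u$. Let $R'$ be induced by the vertices of $R$ contained in $W_0$. By (R2) and (R4), each neighbourhood in $R'$ covers at least $(d+\gamma/3)k$ vertices of $G$, so $R'$ has minimum degree at least $d$.

Two vertices at distance $4$ in $R'$ would have disjoint neighbourhoods in $R'$, on the same side and within distance $3$ of the midpoint of a shortest path. This would contradict Corollary~\ref{cor:ball}. So the components of $R'$ have diameter at most $3$.

Let $C_1,\dots,C_m$ be the components of $R'$ that have a vertex contained in $W_1$, and choose such a vertex $A_j$ in each $C_j$. By (R1) and (R2), $\sum_j\|\In(C_j)\|\ge f(d)$. Apply Lemma~\ref{lem:fit} with $O_i=\Out(C_i)$ and $I_j=\In(C_j)$, obtaining a split $(F_p)$ at a source $y$ and indices $i_p$. Root the forests at the neighbours of $y$. By Lemmas~\ref{lem:hall} and~\ref{lem:embed}, $T-y$ embeds in $D-u$ with the roots of $F_p$ in $A_{i_p}\subseteq N(u^+)$. Sending $y$ to $u^+$ gives a copy of $T$, a contradiction.
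\end{proof}

We need two more consequences of Corollary~\ref{cor:ball}.

\begin{lemma}\label{lem:hub}
Let $S,Y,Z\subseteq V(G)$ have at most $Kk$ vertices each. If every vertex of $Y$ has at least $2\eta k$ neighbours in $S$ and at most $\eta k$ neighbours outside $Z$, then $|Y|\le2|S|/\eta+2\eta k$.
\end{lemma}

\begin{proof}
We may assume $Y\ne\emptyset$, so $|Z|\ge k/2$. Let $R$ be the reduced graph of $S,Y,Z$. By (R4), its vertices contained in $Y$ have degree at least $d$. Count the pairs in $Y\times S$ whose entries lie in adjacent vertices of $R$. By (R1) and (R4) there are at least $(|Y|-2\eta k)\eta k$ of them, and by Corollary~\ref{cor:ball} there are at most $2k|S|$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $W_0,\dots,W_6\subseteq V(G)$ have at most $Kk$ vertices each, with $|W_0|>2\eta k$. Suppose that for $t\le5$, every vertex of $W_t$ has at most $8\eta k$ neighbours outside $W_{t+1}$. Then $G[\bigcup_tW_t]$ has a subgraph of minimum degree at least $(d+\gamma/2)k$ that contains all but at most $2\eta k$ vertices of $W_0$.
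\end{lemma}

\begin{proof}
Let $R$ be the reduced graph of these sets. Its vertices contained in $W_0\cup\dots\cup W_5$ have degree at least $d$. Fix a vertex $A\subseteq W_0$ of $R$. Let $\Gamma_0:=A$, and let $\Gamma_{t+1}$ be the union of the vertices of $R$ that are contained in $W_{t+1}$ and have an $R$-neighbour contained in $\Gamma_t$. By (R2) and (R4), for $t\le5$ every vertex of $\Gamma_t$ has at most $9\eta k$ neighbours outside $\Gamma_{t+1}$. Also $|\Gamma_1|\le2k$ by Corollary~\ref{cor:ball}.

Let $v\in\Gamma_4$, say $v\in B\in V(R)$, and let $\Gamma$ be the union of the $R$-neighbours of $B$ contained in $W_5$. There is a walk of length $4$ from $A$ to $B$. Applying Corollary~\ref{cor:ball} at its midpoint gives $|\Gamma_1\cup\Gamma|\le(1+2\eta)k$. Both $\Gamma_1$ and $N(v)\cap\Gamma$ have at least $(1/2+\gamma-9\eta)k$ vertices, so $v$ has at least $\gamma k$ neighbours in $\Gamma_1$. Counting the edges between $\Gamma_1$ and $\Gamma_4\setminus\Gamma_2$, we get $|\Gamma_4\setminus\Gamma_2|\le18\eta k/\gamma$.

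So every vertex of $\Gamma_0\cup\dots\cup\Gamma_3$ has at most $9\eta k+18\eta k/\gamma\le\gamma k/2$ neighbours outside this set. By (R1), the union of these sets over all $A$ induces the required subgraph.
\end{proof}

\section{Sparse Parts of the Host}\label{sec:sparse}

Any set of vertices can be enlarged by a constant factor so that its complement has large minimum degree.

\begin{lemma}\label{lem:closure}
Every $S\subseteq V(G)$ is contained in a set $S^*$ with $|S^*|\le6|S|/\gamma$ such that every vertex outside $S^*$ has at least $\gamma k/4$ neighbours outside $S^*$.
\end{lemma}

\begin{proof}
Start with $S':=\pi^{-1}(\pi(S))$. As long as possible, add a vertex with fewer than $\gamma k/4$ neighbours outside the current set. Let $Y$ be the set of added vertices, and $S^*:=S'\cup Y$. At most $\gamma k|Y|/4$ edges meet $Y$ and avoid $S'$. So there are at least $(d+\gamma/2)k|Y|$ edges between $Y$ and $S'$.

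If their number exceeded $dk(|Y|+|S'|)$, then some of them would form a connected graph $H$ with $\delta(H)\ge dk$. One side of $H$ lies in $Y$ and the other in $S'$, so $\pi$ is injective on $H$. As $T$ has at most $dk$ sources and at most $dk$ sinks, it would embed greedily in $H$. Hence $|Y|\le2|S'|/\gamma$, and the bound follows from $|S'|\le2|S|$.
\end{proof}

Put $\Lambda:=\eta^{-8}$ and $L:=\lceil2\Lambda/\eta\rceil$. Let $S\subseteq V(G)$. A vertex $v$ of $G$ is \emph{$S$-narrow} if there is a set $Z(v)$ of at most $2\Lambda k$ vertices such that all but at most $k^{0.99}$ vertices of $N(v)\setminus S$ have at most $\eta k$ neighbours outside $Z(v)$. We fix such a set, and call the remaining vertices of $N(v)\setminus S$ \emph{exceptional for $v$}. A vertex that is not $S$-narrow is \emph{$S$-wide}. A \emph{gate} at $v$ is a set $P\subseteq N(v)$ with $|P|\le L$ and $|N(P)|>2\Lambda k$.

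\begin{fact}\label{fact:gate}
At an $S$-wide vertex there is a gate that avoids $S$ and any given set of at most $k^{0.99}$ further neighbours.
\end{fact}

\begin{proof}
Start with $P=\emptyset$. While $|N(P)|\le2\Lambda k$, some permitted neighbour has more than $\eta k$ neighbours outside $N(P)$, and we add it to $P$. This ends after at most $L$ steps.
\end{proof}

Several consecutive layers of narrow vertices contain a dense subgraph.

\begin{lemma}\label{lem:narrow}
Let $S\subseteq V(G)$, and let $X_0,\dots,X_6$ be sets of $S$-narrow vertices outside $S$. Suppose that for $t\le5$, every vertex of $X_t$ has at most $5\eta k$ neighbours outside $X_{t+1}$. Let $v$ be $S$-narrow, and let $W\subseteq N(v)\cap X_0$ with $3\eta k<|W|\le\Lambda k$. Then $G-S$ has a subgraph with at most $Kk$ vertices and minimum degree at least $(d+\gamma/2)k$ that contains all but at most $3\eta k$ vertices of $W$.
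\end{lemma}

\begin{proof}
We construct sets $W_t\subseteq X_t$ and $Z_t$, each with at most $2\Lambda L^tk$ vertices, such that every vertex of $W_t$ has at most $\eta k$ neighbours outside $Z_t$. Let $W_0$ consist of the vertices of $W$ that are not exceptional for $v$, and let $Z_0:=Z(v)$.

Given $W_t$ and $Z_t$ with $t\le5$, build $P\subseteq W_t$ by repeatedly adding a vertex that has more than $\eta k$ neighbours in $Z_t\setminus N(P)$, until none is left. Then $|P|\le|Z_t|/(\eta k)$. Let $W_{t+1}$ consist of the vertices of $X_{t+1}\cap Z_t\cap N(P)$ that are exceptional for no vertex of $P$, and let $Z_{t+1}:=\bigcup_{p\in P}Z(p)$. These sets have the stated properties. Moreover, every vertex of $W_t$ has at most
\[
5\eta k+\eta k+\eta k+|P|k^{0.99}\le8\eta k
\]
neighbours outside $W_{t+1}$. Since $|\bigcup_tW_t|\le Kk$, Lemma~\ref{lem:layers} finishes the proof.
\end{proof}

The \emph{core} of $G-S$ is its largest subgraph of minimum degree at least $(d+\gamma/2)k$; it may be empty. Given $S$ and a set $Q_0\subseteq V(G)$, we define
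\begin{equation}\label{eq:Q}
Q_{t+1}:=Q_t\cup\{v\in V(G):|N(v)\cap(Q_t\setminus S)|\ge\eta k\}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $S\subseteq V(G)$ with $|S|\le4k$. Let $Q_0$ consist of the $S$-wide vertices and the vertices of the core of $G-S$. Then there is a set $S^*\supseteq S$ with $|S^*|\le\Lambda k$ such that every vertex outside $S^*$ lies in $Q_7$ and has at least $\gamma k/4$ neighbours outside $S^*$.
\end{lemma}

\begin{proof}
We construct sets $S=S_0\subseteq\dots\subseteq S_7$ with $|S_t|\le4(3/\eta)^tk$. Writing $B_t$ for the set of vertices with at least $2\eta k$ neighbours in $S_t$, we ensure for $t\le6$ that
\begin{equation}\label{eq:B}
\text{every $S$-narrow vertex has fewer than $2\eta k$ neighbours in $B_t\setminus S_{t+1}$.}
\end{equation}
Start with $S_{t+1}:=S_t$. While some $S$-narrow vertex $v$ violates~\eqref{eq:B}, add to $S_{t+1}$ exactly $\lceil\eta k\rceil$ of its neighbours in $B_t\setminus S_{t+1}$ that are not exceptional for $v$. Let $Y$ be the set of vertices added so far, and let $Z$ be the union of the corresponding sets $Z(v)$, so that $|Z|\le L|Y|$. If $|Y|$ ever exceeded $2|S_t|/\eta+2\eta k$, then at the first such moment $S_t$, $Y$ and $Z$ would have at most $Kk$ vertices each, contradicting Lemma~\ref{lem:hub}. So the process stops with $|S_{t+1}|\le4(3/\eta)^{t+1}k$.

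Apply Lemma~\ref{lem:closure} to $S_7$ to obtain $S^*$. Then $|S^*|\le\Lambda k$. Suppose that some $v$ lies outside $S^*\cup Q_7$; in particular, $v$ is $S$-narrow. For $0\le t\le6$ let
\[
X_t:=V(G)\setminus(S\cup B_{6-t}\cup Q_{6-t}).
\]
These sets consist of $S$-narrow vertices. For $t\le5$, a vertex of $X_t$ has fewer than $2\eta k$ neighbours in $S_{6-t}$, fewer than $2\eta k$ in $B_{5-t}\setminus S_{6-t}$ by~\eqref{eq:B}, and fewer than $\eta k$ in $Q_{5-t}\setminus S$. So it has at most $5\eta k$ neighbours outside $X_{t+1}$.

Similarly, $v$ has at least $\gamma k/4$ neighbours outside $S_7$, and fewer than $3\eta k$ of them lie in $B_6\cup Q_6$. Apply Lemma~\ref{lem:narrow} to a set of $\lceil\gamma k/5\rceil$ neighbours of $v$ in $X_0$. It shows that $v$ has at least $\eta k$ neighbours in the core of $G-S$. Hence $v\in Q_1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

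We are still assuming that $D$ does not contain $T$, and we now reach a contradiction. Let $S:=\{u^+,u^-\}$, let $Q_0$ be the set of $S$-wide vertices, and define $Q_t$ by~\eqref{eq:Q}. We claim that
\begin{equation}\label{eq:u}
u^+\in Q_7.
\end{equation}
If not, then $u^+$ is $S$-narrow. The sets $X_t:=V(G)\setminus(S\cup Q_{6-t})$ satisfy the hypothesis of Lemma~\ref{lem:narrow}, and we can choose a set $W$ of $\lceil(f(d)+\gamma-\eta)k\rceil$ neighbours of $u^+$ in $X_0$. The subgraph given by Lemma~\ref{lem:narrow} contradicts Lemma~\ref{lem:dense}. This proves~\eqref{eq:u}.

Root $T$ at $z$ and apply Lemma~\ref{lem:pieces}. Given an embedding of a subtree containing $z$, a vertex of $T$ is \emph{pending} if it is not embedded but its parent is. A \emph{state} consists of such an embedding and, for each pending vertex $y$, a gate $P_y$ at the image of the parent of $y$, such that
\begin{itemize}
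\item all pending vertices are shallow, and
\item the gates and the image of the embedding have pairwise disjoint projections to $D$.
\end{itemize}
We call the vertices of $D$ in these projections \emph{occupied}, and a vertex of $G$ \emph{free} if its projection is not occupied. A state has at most $k+18Lk^{0.95}\le2k$ occupied vertices.

\smallskip
\textit{Step 1. (A steering procedure.)} Let sets $S$ and $Q_0,\dots,Q_7$ as in~\eqref{eq:Q} be given. Suppose that some marked vertices have been embedded in $Q_7$, that their proper descendants are not embedded and have no gates, and that at most $3k^{0.95}$ vertices outside $\pi(S)$ are occupied. We apply the following rules to these marked vertices, and then to every vertex that the rules embed.
\begin{itemize}
\item If $y$ is embedded in $Q_{t+1}\setminus Q_t$, embed its children at free neighbours in $Q_t\setminus S$.
\item If $y$ is embedded at an $S$-wide vertex of $Q_0$, choose for each child of $y$ in turn a gate of free vertices outside $S$.
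\item If $y$ is embedded at any other vertex of $Q_0$, set $y$ aside.
\end{itemize}
We reach $Q_0$ within seven levels, so every vertex that is embedded or receives a gate is shallow. Thus the number of occupied vertices outside $\pi(S)$ stays below $(3+18L)k^{0.95}<k^{0.99}$. By~\eqref{eq:Q} and Fact~\ref{fact:gate}, all choices are possible.

\smallskip
\textit{Step 2. (The first state.)} Embed $z$ at $u^+$, and steer from $z$ with the sets used in~\eqref{eq:u}. Here all vertices of $Q_0$ are $S$-wide, so nothing is set aside, and we obtain a state.

\smallskip
\textit{Step 3. (Extending a state.)} Consider a state with a pending vertex $y$. Now let $S$ be the set of all vertices of $G$ that are not free, so $|S|\le4k$. Take $Q_0,\dots,Q_7$ and $S^*$ from Lemma~\ref{lem:key}. Since $|N(P_y)\setminus S^*|>\Lambda k$, some vertex of $P_y$ has at least $\Lambda k/L\ge\eta k/3$ neighbours outside $S^*$. Embed $y$ there and discard its gate.

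Let $T'$ be the subtree formed by $y$, its descendants in the same piece, and all children of these vertices. It has at most $2k^{0.95}+2k^{0.15}\le3k^{0.95}$ vertices. Every vertex outside $S^*$ has at least $\gamma k/4$ neighbours outside $S^*$, so we can embed $T'-y$ greedily at free vertices outside $S^*$.

A vertex of $T'$ with a child outside $T'$ is not in the piece of $y$. So it is a marked leaf of $T'$ other than $y$, and its image lies in $Q_7$. We steer from all these vertices.

The vertices that are set aside have been embedded in the core of $G-S$. We embed all their descendants greedily in this core. Every vertex embedded in this step belongs to the component of $T-z$ that contains $y$. By~\eqref{eq:z}, at most $dk+k^{0.99}$ vertices outside $\pi(S)$ are occupied at any time. This is less than the minimum degree of the core, so the greedy embedding succeeds.

We have reached a state with more embedded vertices. Repeating Step~3 until no vertex is pending, we embed all of $T$. This contradiction proves the theorem.\qed

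\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section $k$ is again the number of arcs. We write $X\to Y$ for the set of all arcs $(x,y)$ with $x\in X$, $y\in Y$ and $x\ne y$. For positive integers $p,q$, let $T(p,q)$ be an antidirected tree with $p$ sources, $q$ sinks and maximum degree at most $\max\{p/q,q/p\}+3$. One is obtained by attaching leaves as evenly as possible to an antidirected path on $2\min\{p,q\}$ vertices.

\begin{proof}[Proof of part (a)]
For $d\ge2/3$, take the complete digraph on $k$ vertices and an antidirected path with $k$ arcs, where $k$ is odd.

For $6/11\le d<2/3$ we use the example of~\cite{HRSW}. Let $k=3r+1$ with $r$ even, and let $D$ consist of two complete digraphs of order $2r$ with one common vertex $u$. Let $T$ be an antidirected spider with legs of lengths $r$, $r$ and $r+1$; it is balanced. A copy of $T$ would have two whole legs in one component of $D-u$, but these components have only $2r-1$ vertices.

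Now let $\frac{2\ell+2}{4\ell+3}\le d<\frac{2\ell}{4\ell-1}$ with $\ell\ge3$. The upper bound says that $(2\ell-1)d/\ell<2-2d$. Fix a sufficiently small $\xi>0$, and let $t:=\lceil1/\xi\rceil$.

\smallskip
\textit{The tree.} Take a source $z$ with three out-neighbours $y_1,y_2,y_3$. Join $y_1$ to one source in each of $t$ copies of $T(p,q)$. In the same way, join $y_2$ to $t$ copies of $T(q,p)$ and $y_3$ to $t$ copies of $T(r,r)$. Finally, give $y_3$ two new sources as leaves. This tree $T$ is balanced. Let $p,q,r$ tend to infinity so that
\[
tp=(1-d-2\xi+o(1))k,\qquad tq=(\xi+o(1))k,\qquad2tr=(2d-1+2\xi+o(1))k.
\]
Then $\Delta(T)$ is bounded, each of the $3t$ copies has at most $\xi k$ vertices, and each component of $T-z$ has at most $(1-d-\xi+o(1))k$ vertices.

\smallskip
\textit{The digraph.} Let $h:=\lceil(dk+1)/\ell\rceil$. For $i,j\in\{1,\dots,\ell\}$, take disjoint sets $V_{ij}$ of $h$ vertices and further disjoint sets $Y_j$. Put
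\[
O_i:=\bigcup_jV_{ij},\qquad I_j:=Y_j\cup\bigcup_iV_{ij}.
\]
Since $(2\ell-1)d/\ell<2-2d$, we can choose the sizes of the $Y_j$ so that
\begin{equation}\label{eq:cap}
|O_i\cup I_j|=(2\ell-1)h+|Y_j|=\lfloor(2-2d-5\xi)k\rfloor\qquad\text{for all }i,j.
\end{equation}
Add new sets $H_1,\dots,H_\ell$ and $H'_1,\dots,H'_{2\ell}$, each of $\ell h$ vertices, and a vertex $u$. The arcs of $D-u$ are those of the \emph{blocks}
\[
O_i\to I_i,\qquad(Y_j\cup H_j)\to H_j,\qquad H'_j\to H'_j.
\]
On the sets $V_{ij}$ this is a blow-up of a de Bruijn digraph. The out-neighbourhood of $u$ is $\bigcup_jI_j$, and its in-neighbourhood is $\bigcup_jH'_j$.

The digraph has $O(k)$ vertices, and $\delta^0(D)\ge\ell h-1\ge dk$. The in-degree of $u$ is at least $\ell k\ge f(d)k$. As $|I_j|=|O_i\cup I_j|-(\ell-1)h$, its out-degree is
\[
\big(\ell(2-2d-5\xi)-(\ell-1)d+o(1)\big)k=(f(d)-5\ell\xi+o(1))k\ge(f(d)-\gamma)k.
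\]

\smallskip
\textit{There is no copy of $T$.} Distinct blocks have no common tail and no common head. So all arcs of an antidirected tree in $D-u$ lie in one block. Every block has at most $(2-2d-5\xi)k<(1-\xi)k$ vertices. A copy of $T$ must therefore send some vertex $x$ to $u$.

If $x$ is a source other than $z$, then the component of $T-x$ containing $z$ has at least $(1-\xi)k$ vertices, which is too many. If $x$ is a sink, then this component has at least $(d+\xi-o(1))k$ vertices. It contains an in-neighbour of $x$ and so lies in some $H'_j$, which is again too small. If $x=z$, then the sources of the branch at $y_1$ lie in some $O_i$, and the sinks of the branch at $y_2$ lie in some $I_j$. These are at least $2tp=(2-2d-4\xi+o(1))k$ vertices, contradicting~\eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of part (b)]
We may assume $\gamma<1-d$. Let $t:=\lceil9/\gamma^2\rceil$. Take disjoint complete digraphs $H_0,H_1,\dots,H_t,H'_1,\dots,H'_t$ of order $\lceil dk\rceil+1$, and new sets $Y_1,\dots,Y_t$ of $\lfloor\gamma k/8\rfloor$ vertices each. Fix $u\in Y_1$, and for $1\le j\le t$ add the arcs $H_0\to Y_j$, $Y_j\to H_j$ and $H'_j\to\{u\}$. The resulting digraph $D$ has $\delta^0(D)\ge dk$. The out-degrees in $H_0$ and the in-degree of $u$ are at least $k/\gamma$. If $G$ is its bipartite graph, then every component of $G-u^-$ has at most $(d+\gamma/4)k$ positive vertices.

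Form $T$ by joining a source to one sink in each of $t$ copies of $T(p,q)$, with $p,q$ chosen so that $T$ has $(d+\gamma/2+o(1))k$ sources. After deleting at most one sink from $T$, some component still has at least $(d+3\gamma/8-o(1))k$ sources. So $T$ does not embed in $D$.
\end{proof}

\begin{remark}\label{rem:degree}
Theorem~\ref{thm:main} fails without a bound on $\Delta(T)$. Let $\xi:=10^{-6}$, and let $H$ be a random graph on $\lceil(2/3+\xi)k\rceil$ vertices with edge probability $0.95$. With high probability $\delta(H)\ge3k/5$, and the closed neighbourhoods of any four vertices cover at most $(2/3-\xi)k$ vertices. Take two copies of $H$ and a universal vertex, and replace every edge by two opposite arcs. This digraph satisfies the hypotheses with $d=6/11$ and $\gamma=\xi$. Let $T$ be balanced and antidirected, with a vertex whose deletion leaves three double stars of order $(1/3+o(1))k$. A copy of $T$ would have two of the double stars in one copy of $H$, which is impossible.
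\end{remark}

\end{document}
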